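\documentclass[pre,aps,floats,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact results for two lattice ice models in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multicanonical simulations of two Potts-like ice models found no sign of a phase transition. Here three statements are proven. (A)~At every positive temperature both models have an analytic free energy, a unique Gibbs state and exponentially decaying correlations. (B)~The residual entropy $\ln W_1$ of ice~I obeys $1.5060<W_1<1.5220$, which narrows the known rigorous interval at both ends. (C)~In both models hexagonal ice has a strictly lower free energy than cubic ice, except possibly at a discrete set of positive temperatures.
\end{abstract}
\maketitle

\section{Introduction}

Calorimetric measurements \cite{Gi33} showed that ordinary ice keeps an entropy $S/N=\ln W_1>0$ per molecule for $T\to0$ (we set $k=1$ and $\beta=1/T$). Pauling \cite{Pa35} traced it to the proton arrangements allowed by the ice rules:
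\begin{enumerate}
\item Every bond between neighboring oxygen atoms carries exactly one hydrogen atom.
\item Exactly two hydrogen atoms sit close to every oxygen atom.
\end{enumerate}
His value $W_1=3/2$ is a lower bound \cite{OnDu60}. Nagle's series \cite{Na66} gave $1.50685\,(15)$, and Kolafa's simulations \cite{Ko14} gave $1.5074674\,(38)$.

The oxygen lattice is a stack of puckered honeycomb layers. The lower sites of a layer have vertical bonds downwards, the upper sites upwards. Adjacent layers are mirror images in hexagonal ice (Ih) and translates in cubic ice (Ic, the diamond lattice). We write $W_h$ and $W_c$ for the two values of $W_1$.

Berg, Muguruma and Okamoto \cite{Be07} defined two models whose groundstates are the configurations obeying both rules. The 6-state (6-s) model imposes rule~(2), and its energy is minus the number of bonds that obey rule~(1). The 2-state (2-s) model imposes rule~(1) and has the energy
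\begin{equation}
 E=-\sum_s\left(2-|n_s-2|\right),
\end{equation}
where $n_s$ counts the hydrogen atoms close to site $s$. From simulations with up to 2880 sites the same authors \cite{Mu08} obtained evidence that neither model has a transition at finite $\beta$, and they extrapolated $W_h=1.50721\,(13)$.

Rigorous work has followed two lines. The first concerns zeros of partition functions \cite{As70,Wa09,LRS12} and the decay of correlations \cite{Re23,CG24}. Closest to us is the circle theorem of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC24}, whose polynomial turns out to be the 6-s partition function. The second concerns bounds on $W_1$. Chen and Ran \cite{CR26} proved $1.503360\le W_1\le1.540196$. The best bounds known to us are those of Matsumoto, as reported in \cite{LLW26}:
\begin{equation}\label{old}
 1.504543\le W_c\le W_h\le1.522570\,,
\end{equation}
together with $W_h\ge1.504572$. The middle inequality is Onsager's, and all other stackings lie between $W_c$ and $W_h$ \cite{CR26,LLW26}. Whether it is strict is open. Tensor networks suggest equality \cite{Xu25}. Matsumoto's simulations suggest a difference, as do his series, which agree for the two lattices through order~14.

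In this paper we prove the following statements.

(A)~On every finite four-coordinated lattice the partition function has no zeros in the region $D$ of the complex $v=e^\beta$ plane given by
\begin{equation}\label{D}
\begin{aligned}
 &{\rm Re}\,v>0 &&\text{(6-s)},\\
 &{\rm Re}\,v>\sqrt{1/3+({\rm Im}\,v)^2/2} &&\text{(2-s)}.
\end{aligned}
\end{equation}
For Ih and Ic the limit of $N^{-1}\ln Z$ is analytic for $0\le\beta<\infty$, with exponentially small finite size corrections. The Gibbs state is unique, and the correlation length in bond units is at most $e^\beta/2$ (6-s) or $3e^\beta/4$ (2-s).

(B)~The residual entropies obey
\begin{equation}\label{new}
 1.5060<W_c\le W_h<1.5220\,.
\end{equation}

(C)~In both models Ih has a strictly lower free energy than Ic for all $0<\beta<\infty$, with at most finitely many exceptions in any bounded interval.

The proofs are given in section~\ref{sec_res}, and all counts in them are done by hand. Section~\ref{sec_sum} collects the conclusions and the open points.

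\section{Analytical results\label{sec_res}}

Put a spin $\sigma=+1$ on each half-bond that holds a hydrogen atom and $\sigma=-1$ on the others. Up to a constant, both models have the weight
\begin{equation}\label{weight}
 \prod_s p(\sigma_{s1},\dots,\sigma_{s4})\prod_b(1-J\sigma_b\sigma_b')\,,
\end{equation}
where $\sigma_b,\sigma_b'$ belong to the two halves of bond $b$. In the 6-s model $p$ is the uniform distribution on six states and $J=t=\tanh(\beta/2)$. In the 2-s model $p\propto v^{-|n_s-2|}$ and $J=1$. The odd moments of $p$ vanish, and we write $\langle\sigma_1\sigma_2\rangle=-x_0$ and $\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle=y_0$.

Expanding the product over bonds, as Nagle did at $T=0$, gives
\begin{equation}\label{Q}
 Z=z_0^N\,Q(x,y),\qquad Q(x,y)=\sum_F x^{n_2}y^{n_4},
\end{equation}
with $x=Jx_0$ and $y=J^2y_0$. The sum is over bond sets $F$ of even degree at every site, and $n_k$ counts the sites of degree $k$. The signs cancel because $|F|=n_2+2n_4$. Table~\ref{tab_par} lists the parameters. The number of groundstates is $\Omega=(3/2)^NQ(1/3,1)$.

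\begin{table}[ht]
\caption{Parameters of the expansion (\ref{Q}).}\label{tab_par}
\centering
\begin{tabular}{|c|c|c|c|}\hline
model & $z_0$ & $x$ & $y$\\ \hline
6-s & $\frac32(v+1)^2$ & $t/3$ & $t^2$\\ \hline
2-s & $\frac12(v+1)(3v+1)$ & $\frac{v-1}{3v+1}$ & $\frac{(v-1)(3v-1)}{(v+1)(3v+1)}$\\ \hline
\end{tabular}\end{table}

We begin with statement~(A) and use the contraction method of \cite{As70,Wa09}. Suppose that
\begin{equation}\label{key}
 1-6x_0a^2+y_0a^4\ne0\quad\text{for}\quad|a|<\rho\,.
\end{equation}
By the Grace-Walsh-Szeg\H{o} theorem, $\langle\prod_k(1+a_k\sigma_k)\rangle$ is then nonzero whenever all $|a_k|<\rho$.

Next, let $A+Ba+B'a'+Caa'$ be nonzero for $|a|,|a'|<\rho$. Then $A\ne0$, and the product of the roots at $a=a'$ shows that $|C|\rho^2\le|A|$. So $A-\zeta C\ne0$ for $|\zeta|<\rho^2$. Passing to $A-\zeta C$ joins two half-bonds by the factor $1-\zeta\sigma\sigma'$. By induction, any finite set of sites has a nonzero partition function if its bonds have couplings $|\zeta|<\rho^2$ and its free half-bonds carry factors $1+a\sigma$ with $|a|<\rho$.

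For the 6-s model the polynomial (\ref{key}) is $(1-a^2)^2$. Hence $Q\ne0$ for $|t|<1$, that is, for ${\rm Re}\,v>0$. This case is the theorem of \cite{BBC24}.

For the 2-s model we need $\rho>1$. With $z=(1+a)/(1-a)$ the zeros of (\ref{key}) solve
\[ 1+4vz+6v^2z^2+4vz^3+z^4=0\,, \]
and $a=\pm1$ is never a zero. A zero with $|a|=1$ therefore has $z+1/z=i\eta$ with real $\eta$, which gives
\[ 3v=-i\eta\pm\sqrt{3+\eta^2/2}\,. \]
These points lie outside $D$. The region $D$ is convex and contains $v=1$, where the polynomial is constant. So no zero enters $|a|\le1$ for $v\in D$, which proves (\ref{D}).

Now take periodic Ih or Ic lattices, and let $L$ be the length of the shortest winding loop. Since $x,y=O(\beta)$, the coefficient of $\beta^k$ in $N^{-1}\ln Q$ comes from connected clusters of at most $k$ sites. It is independent of the lattice size for $k<L$. The functions $Q^{1/N}$ are analytic in $D$ and bounded by $4\max(1,|x|,|y|)$. By the theorems of Vitali and Hurwitz,
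\begin{equation}
 \phi=\lim_{L\to\infty}N^{-1}\ln Q
\end{equation}
exists and is analytic in $D$.

The difference $N^{-1}\ln Q-\phi$ is uniformly bounded on compact subsets of $D$ and has a zero of order at least $L$ at $v=1$. After a conformal map to the disk, the Schwarz lemma shows that it is exponentially small in $L$, together with its derivatives. In particular the specific heat cannot diverge. Finally,
\[ t^{2N}Q(1/3,1)\le Q(t/3,t^2)\le Q(1/3,1)\,, \]
so the limit $W_1=\lim\Omega^{1/N}$ exists as well \cite{BBC24}.

For the Gibbs state we adapt the idea of \cite{Re23} that absence of zeros controls boundary effects. Let $\beta>0$. Both models have $9x_0^2\le y_0$, so all zeros of (\ref{key}) have modulus $\rho=y_0^{-1/4}\ge1$. Also $J<\rho$ and $J/\rho^2=\sqrt y<1$.

Take finite sets of sites $\Delta\subset\Lambda$ and fix all spins outside $\Lambda$, at distance $d\ge3$ from $\Delta$. Give the bonds within $\Lambda\setminus\Delta$ the coupling $\zeta$. Its half-bonds that leave $\Lambda$ carry fixed values $a=\pm J$, and those that point to $\Delta$ carry variables $a_j$. Its partition function, divided by the value at $a_j=0$, is a polynomial
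\begin{equation}\label{cav}
 \sum_K g_K(\zeta)\prod_{j\in K}a_j\,,\qquad g_\emptyset=1\,,
\end{equation}
without zeros for $|a_j|<\rho$ and $|\zeta|<\rho^2$. Setting the variables in $K$ equal and the others to zero gives $|g_K|\le\rho^{-|K|}\le1$.

The Taylor coefficients of $g_K$ below order $d-2$ do not involve the boundary. By the Schwarz lemma, the values $g_K(J)$ for two boundary conditions differ by at most $2y^{(d-2)/2}$.

The spin distribution in $\Delta$ is proportional to the weight (\ref{weight}) of $\Delta$ times (\ref{cav}) at $a_j=-J\sigma_j$. Its normalization has a positive lower bound that depends only on $\Delta$ and $\beta$. For the 6-s model this holds because each bond factor is at least $1-t$. For the 2-s model it holds because $p>0$, while (\ref{cav}) is non-negative with average one over the $\sigma_j$.

Thus the boundary changes expectation values in $\Delta$ by at most ${\rm const}(\Delta,\beta)\,y^{d/2}$. The Gibbs state is unique, and its correlation length obeys
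\begin{equation}
 \xi^{-1}\ge-\tfrac12\ln y\ge
 \begin{cases}2e^{-\beta}&\text{(6-s)},\\ \frac43e^{-\beta}&\text{(2-s)}.\end{cases}
\end{equation}
This completes~(A).

We turn to the lower bound in~(B). Let $U$ be the matrix that sums the weights (\ref{Q}) of one layer for given occupied vertical bonds. Then $Q={\rm tr}\,U^{2n}$ for Ic and $Q={\rm tr}\,(UU^T)^n$ for Ih. Onsager's argument \cite{OnDu60,LLW26} gives
\begin{equation}\label{ons}
 \phi_c\le\phi_h\,,\qquad W_c\le W_h\,.
\end{equation}
So it suffices to treat the diamond lattice. There all bonds are equivalent, and so are all angles (pairs of bonds at a site).

We first count polygons. The number of closed walks of length $2m$ from a site is $\sum[m!/(i!j!k!l!)]^2$, summed over $i+j+k+l=m$. Let $r_n$ count the closed walks of length $n$ without immediate reversals, including at the starting point. With the adjacency matrix $\mathcal A$, the Ihara-Bass formula \cite{Ba92} reads, for even $n$,
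\[ r_n=2+N^{-1}{\rm tr}\,C_n\,,\qquad C_n=\mathcal AC_{n-1}-3C_{n-2}\,, \]
where $C_0=2$ and $C_1=\mathcal A$. The values are in table~\ref{tab_pol}. The shortest polygon is a hexagon, so for $n<12$ all these walks are polygons. Hence each bond lies in 6 hexagons and 12 octagons, and each angle in 2 hexagons and 4 octagons.

\begin{table}[ht]
\caption{Counts per site on the diamond lattice. For $n=12,14$ the polygon numbers are used as lower bounds.}\label{tab_pol}
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$n$ & closed walks & $r_n/2n$ & polygons & figure eights\\ \hline
2 & 4 & 0 & 0 & 0\\
4 & 28 & 0 & 0 & 0\\
6 & 256 & 2 & 2 & 0\\
8 & 2716 & 3 & 3 & 0\\
10 & 31504 & 24 & 24 & 0\\
12 & 387136 & 143 & 94 & 12\\
14 & 4951552 & 918 & 582 & 48\\ \hline
\end{tabular}\end{table}

A walk of length 12 or 14 that visits a site twice splits there into two closed walks. One is a hexagon. The other is a hexagon, an octagon, or a hexagon on a stem of one bond. Per site, and up to starting point and direction, the cases are as follows.
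\begin{enumerate}
\item Two polygons use complementary angles at a site. There are $3\cdot2\cdot2=12$ such pairs for $n=12$ and $6\cdot2\cdot4=48$ for $n=14$. Each gives two walks.
\item Two different polygons run in parallel along a maximal common path, which determines the walk. Such paths are counted by common bonds minus common angles. This gives $2\cdot15-6=24$ and $2\cdot72-6\cdot8=96$.
\item For $n=12$ a hexagon is traversed twice. This contributes 1 to $r_{12}/24$.
\item For $n=14$ a bond links two hexagons. This gives at most $2\cdot6\cdot6\cdot2=144$ walks.
\end{enumerate}
At least $143-49=94$ and $918-336=582$ polygons remain.

The pairs in the first case have only one common site, and we call them figure eights. Indeed, a second common site would be joined to the first by four paths, any two of total length at least six. Then either three paths have length 3, or the lengths are $2,4,4,4$. The diamond lattice has at most two paths of length 3 between given sites and only two hexagons per angle, so both are impossible.

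Consider a gas of these polygons and figure eights, no two of which may share a bond. An object $\gamma$ with $n$ bonds has the weight $w_\gamma=3^{-n}$ if it is a polygon and $w_\gamma=8\cdot3^{-n}$ if it is a figure eight. We claim that its partition function obeys $\Xi\le Q(1/3,1)$.

An even set $F$ has the weight $3^{-|F|}9^{n_4}$ in $Q$. Read the factor 9 as a choice among three pairings of the bonds and three labels $0,1,2$. Encode a decomposition of $F$ by its pairings, with label 0, except that the center of a figure eight takes any of the eight choices other than its separating pairing with label 0. The code determines the decomposition, which proves the claim.

Multiply all weights by $\lambda\in[0,1]$. Then $d\ln\Xi/d\lambda$ is the sum of $w_\gamma$ times the probability that no object overlapping $\gamma$ is present. Each $\gamma'$ is present with probability at most $\lambda w_{\gamma'}$. Integration gives
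\begin{equation}\label{gas}
 \ln\Xi\ge\sum_\gamma w_\gamma-\frac12\sum_{\gamma,\gamma'\,{\rm overlap}}w_\gamma w_{\gamma'}\,.
\end{equation}
Should there be more polygons than table~\ref{tab_pol} lists, we lower their weights in proportion. The total weight per site and the weight through a bond are then
\[ A=19929/3^{14},\qquad \mu=74856/3^{14}. \]

Regard each object as one closed walk. Two different overlapping objects have at least one more common bond than common angles. The weights through the $6N$ angles add up to $2N\mu$, so their squares add up to at least $2N\mu^2/3$. The double sum in (\ref{gas}) is therefore at most $2N\mu^2-2N\mu^2/3+\sum w_\gamma^2$. With $w_\gamma\le3^{-6}$ we obtain
\begin{equation}
 \ln\frac{2W_c}{3}\ge A-\frac23\mu^2-\frac{A}{2\cdot3^6}>0.004\,,
\end{equation}
so that $W_c>1.5060$.

The upper bound in~(B) rests on an inequality of Csikv\'ari and Imolay \cite{CI19}: a double cover $G'$ of a four-coordinated graph $G$ has
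\begin{equation}\label{cover}
 \Omega(G')\le\Omega(G)^2.
\end{equation}
For completeness we give an argument. Draw groundstates as arrows, two in and two out at each site. Fix the set $F$ of bonds of $G$ on which the two lifted arrows disagree, and fix the arrows elsewhere. At each site the arrows in $F$ must balance among themselves. Where $F$ has degree four, this condition is half the sum, over the three pairings, of the condition that each pair has one arrow in and one out. For given pairings each loop of $F$ admits two orientations or none. For two disjoint copies of $G$ it always admits two, which gives (\ref{cover}).

Doubling a period of a lattice produces a double cover. Doubling all three periods repeatedly yields
\begin{equation}\label{fin}
 W_1\le\Omega^{1/N}\quad\text{for every periodic lattice}.
\end{equation}
We apply this to long Ih lattices with $3\times3$ cells per layer. Let $M(s,s')$ count the arrow configurations of a layer for given vertical arrows $s=\pm1$ at its nine lower sites and $s'=\pm1$ at its nine upper sites. Then $\Omega={\rm tr}\,(MM^T)^n$, and
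\begin{equation}\label{norm}
 W_h^{18}\le\|M\|\,.
\end{equation}

The flux $\sum s$ is conserved. In an open stack with fixed pairings it is a sum of independent signs, one for each path through the stack. So the norm is attained at flux $\pm1$ \cite{LLW26}, and we take four of the $s$ equal to $+1$.

The lower sites form three groups of three. They can be labeled by residues $i,j,k$ modulo 3 so that the upper sites are the triples with $i+j+k=0$. The inversion of the layer identifies upper with lower sites, gives the upper sites the same group structure, and makes $M$ symmetric.

Under shifts of the labels with sum zero, their overall sign change and permutations of the groups, the 126 states form four classes. The plus signs are distributed over the groups as $(3,1,0)$ in class~1, as $(2,2,0)$ in class~2, and as $(2,1,1)$ in classes 3 and~4. In class~3 the three sites with the minority sign of their group have a common upper neighbor, and in class~4 they do not. The class sizes are $m_\alpha=18,27,27,54$. The norm is the largest eigenvalue of the matrix $M_{\alpha\alpha'}$ that sums a row of class $\alpha$ over the columns of class $\alpha'$.

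Let $R_\alpha$ be the row sum. Let $Y_\alpha$ be the row sum weighted with $\sum s's'$ over the nine pairs within groups, and $X_\alpha$ the one weighted with $\sum s's's'$ over the three groups. On the four classes these weights are $5,1,-3,-3$ and $1,-3,1,1$. Hence
\begin{equation}\label{ent}
 M_{\alpha1}=\frac{2R_\alpha+Y_\alpha+X_\alpha}{8}\,,\quad
 M_{\alpha2}=\frac{R_\alpha-X_\alpha}{4}\,.
\end{equation}

As in the usual relation between ice and three-colorings, the ice rule needs to be imposed only modulo 3. Let $\tau=\pm1$ be the arrows within the layer and $\omega=e^{2\pi i/3}$. At each lower site insert $\frac13\sum_\theta\omega^{\theta(\sum\tau-s)}$ with $\theta=0,\pm1$, and sum over the $\tau$. Each of our sums becomes a sum over $\theta$ of $\omega^{-\theta\cdot s}$ times one factor per upper site. The factor is $f_1$ if the site is weighted with its $s'$, and $f_0$ otherwise:
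\[
\begin{array}{c|cccccc}
\theta&000&00+&0{+}{+}&{+}{+}{+}&{+}{+}{-}&0{+}{-}\\ \hline
f_0&2&-1&1&-1&0&0\\
\sqrt3\,f_1/i&0&1&-1&3&-2&0
\end{array}
\]
Under $\theta\to-\theta$, $f_0$ is even and $f_1$ is odd. Three kinds of terms survive.

In terms of the first kind, $\theta$ has a single sign on a set $V$ and vanishes elsewhere. Give an upper site the value $a=0,1,1,3$ if it has $0,1,2,3$ neighbors in $V$. Let $K_0$ be 2 to the power of the number of sites with $a=0$. Put $K_2=K_0\sum aa$ and $K_3=K_0\sum aaa$, with the same sums as above. These numbers are listed in table~\ref{tab_K}. Define
\[ P_n=\sum_VK_n(V)\prod_{j\in V}e^{-i\pi s_j/3}. \]
The contributions to $R$, $Y$ and $X$ are $2\,{\rm Re}P_0-512$, $-\frac23{\rm Re}P_2$ and $\frac{2}{3\sqrt3}{\rm Im}P_3$.

\begin{table}[ht]
\caption{Weights of a set $V$ by its sizes in the three groups. Here $\delta=1$ if the single members or single non-members of $V$ in the groups have a common upper neighbor, and $\delta=0$ otherwise.}\label{tab_K}
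\centering
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
sizes&$K_0$&$K_2$&$K_3$&sizes&$K_0$&$K_2$&$K_3$\\ \hline
000&512&0&0&222&$1{+}\delta$&$21{+}9\delta$&$9{-}5\delta$\\
100&64&0&0&$3k0$&1&9&3\\
200&8&24&0&311&1&13&5\\
110&16&32&0&321&1&17&7\\
210&4&20&4&322&1&29&15\\
220&2&14&4&331&1&21&9\\
111&$8{-}4\delta$&24&$8\delta$&332&1&45&27\\
211&$2{+}2\delta$&$18{+}2\delta$&4&333&1&81&81\\
221&$2{-}\delta$&$18{-}\delta$&$4{+}3\delta$&&&&\\ \hline
\end{tabular}\end{table}

With $\delta$ replaced by $1/3$, the sum over $V$ of given sizes factorizes. Let $\epsilon$ be the majority sign of $s$ in a group and $z=e^{-i\pi\epsilon/3}$. For the sizes $0,1,2,3$ a uniform group gives $(1,3z,3z^2,-1)$, and a mixed group gives $(1,1+z,1+z,z)$. This yields $2\,{\rm Re}P_0=2567$ in class~1 and $2447$ in class~2. In classes 3 and~4 it yields
\[ \left(2\,{\rm Re}P_0,\ 2\,{\rm Re}P_2,\ \tfrac{2}{\sqrt3}{\rm Im}P_3\right)=(2342,\,4578,\,606)\,. \]
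The remainder $\delta-\frac13=\frac23\cos[2\pi(i+j+k)/3]$ contributes only if all groups are mixed. The factors for the sizes $1,2$ are then $(\bar z-z)(1,-z)$, with the prefactor $2/3$ in class~3 and $-1/3$ in class~4. This adds $(-24,-72,-60)$ and $(12,36,30)$, respectively.

In terms of the second kind, $\theta$ takes both signs and is supported in one group. A uniform group adds $48+3$ to $R$. A mixed group adds nothing to $R$ or $Y$, and $-2\epsilon$ to $X$.

In terms of the third kind, opposite signs occur in different groups. Up to an overall sign, a weighted upper site must then see ${+}{+}{-}$. The only further nonzero $\theta$ are one or two plus signs in the group of the minus sign. Put $\chi=2\pi\,\theta\cdot s/3$. Such a pair $\pm\theta$ adds $\frac83\cos\chi$ to $Y$ if there is one further plus sign. If there are two, it adds $-\frac83\cos\chi$ to $Y$ and $\frac{4}{3\sqrt3}\sin\chi$ to $X$. Summing over the 27 choices of the upper site and the minus sign gives $(-20,4)$ for $(Y_3,Y_4)$ and $(-2,4)$ for $(X_3,X_4)$.

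Adding the three kinds, we find
\begin{equation}
\begin{gathered}
 R=(2157,\,1986,\,1806,\,1842)\,,\\
 (Y_3,Y_4)=(-1522,\,-1534)\,,\\
 (X_3,X_4)=(182,\,218)\,.
\end{gathered}
\end{equation}
Equation~(\ref{ent}) and the symmetry $m_\alpha M_{\alpha\alpha'}=m_{\alpha'}M_{\alpha'\alpha}$ now fix all entries between the classes $\{1,2\}$ and $\{3,4\}$. The quadratic form of $M$ is
\[ \sum_\alpha m_\alpha R_\alpha\psi_\alpha^2-\sum_{\alpha<\alpha'}m_\alpha M_{\alpha\alpha'}(\psi_\alpha-\psi_{\alpha'})^2 . \]
Dropping the terms $(1,2)$ and $(3,4)$ can only increase it, and leaves the matrix
\begin{equation}
 \widetilde M=\begin{pmatrix}843&0&426&888\\0&768&406&812\\284&406&1116&0\\296&406&0&1140\end{pmatrix}.
\end{equation}
The positive vector $\psi=(1202,1041,952,1000)$ obeys $\widetilde M\psi\le1920\,\psi$ in each component. By (\ref{norm}), $W_h\le1920^{1/18}<1.5220$. This completes~(B).

For statement~(C) we compute the leading term of $\phi_h-\phi_c$ at small $\beta$. Cut the vertical bonds between two layers of a long open stack. These bonds form a triangular lattice, and
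\[ Q=Q^+Q^-\sum_Sg^+(S)\,g^-(S)\,. \]
Here $Q^\pm g^\pm(S)$ is the weight of the upper or lower part when the set $S$ of cut bonds is occupied, and $g^\pm(\emptyset)=1$. Define connected parts by $g(S)=\sum\prod c(B)$, summed over the partitions of $S$ into blocks $B$. All $c(B)$ are $O(\beta)$, and
\[ I(c^+,c^-)=\ln\sum_Sg^+g^-=\sum_Bc^+(B)\,c^-(B)+\dots, \]
where the omitted terms have at least three factors.

A half-turn of one part replaces $c(B)$ by $\bar c(B)=c(-B)$. It changes a hexagonal junction into a cubic one and leaves all other junctions as they are. Turning both parts leaves $I$ unchanged. So $I(c^+,c^-)-I(\bar c^+,c^-)$ is half the mixed second difference of $I$. With $d^\pm=c^\pm-\bar c^\pm$ it equals
\begin{equation}\label{sq}
 \frac12\sum_Bd^+(B)\,d^-(B)+\dots,
\end{equation}
where each omitted term contains a $d^+$, a $d^-$ and a further factor $O(\beta)$.

If $B$ is a pair, then $-B$ is a translate of $B$ and $d(B)=0$. For larger $B$ the connected part requires paths that touch. In lowest order this happens within the adjacent layer, when $B$ consists of one cut bond and three of its six neighbors. If these are reached through three different sites of the layer, there is a star of weight $x^6y$. Subtracting three products of paths gives $c=x^6y-3x^8$. If two of them are reached through the same site, there is no star and only two products occur, so $c=-2x^8$.

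The half-turn exchanges these two cases for 12 of the 20 triples of neighbors, namely those with exactly one adjacent pair. For them $d=\pm x^6(y-x^2)$ in leading order, with equal signs on the two sides of a hexagonal junction. All other $d(B)$ are of higher order. There are two sites per vertical bond, and we turn the junctions one at a time. Then (\ref{sq}) gives
\begin{equation}\label{diff}
 \phi_h-\phi_c=3x^{12}(y-x^2)^2\,[1+O(\beta)]\,.
\end{equation}
The leading term is $3(\beta/4)^{14}$ for the 2-s model. For the 6-s model it is $192\,(t/3)^{16}$, consistent with the agreement through order 14 found by Matsumoto.

By (\ref{ons}) and statement~(A), $\phi_h-\phi_c$ is non-negative and analytic for $0\le\beta<\infty$. By (\ref{diff}) it does not vanish identically. Its zeros are therefore isolated, which proves~(C).

\section{Summary and Conclusions\label{sec_sum}}

The absence of a phase transition in the 6-s and 2-s models, inferred in \cite{Mu08} from simulations, holds at every positive temperature. It follows from the location of the zeros of the single-site polynomial (\ref{key}). The same fact accounts for the smallness of the observed finite size effects.

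For the residual entropy, the interval (\ref{new}) replaces (\ref{old}). The distance between the lower bound and the numerical value is halved, while the gain at the upper end is small. Since $0\le x\le1/3$ and $0\le y\le1$, the bounds also give $0\le\phi<0.0146$. The closed form $\ln z_0$ of table~\ref{tab_par} thus approximates the limit of $N^{-1}\ln Z$ to this accuracy at all temperatures.

Equation~(\ref{fin}) reaches beyond the one case evaluated here. The finite lattice entropies simulated in \cite{Be07,Mu08} are upper bounds on the bulk entropy, up to their statistical errors. The entropies of the $4\times4$ and $5\times5$ layers computed in \cite{LLW26} are upper bounds too, without any extrapolation.

Two questions at $T=0$ remain open. Analyticity does not control the endpoint $\beta=\infty$, so statement~(C) does not prove $W_h>W_c$. Our bounds on the correlation length diverge at that endpoint, but they do not show that the groundstate correlations are critical.

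\begin{thebibliography}{99}
\bibitem{Gi33} W.F. Giauque and M. Ashley, Phys. Rev. {\bf 43}, 81 (1933).
\bibitem{Pa35} L. Pauling, J. Am. Chem. Soc. {\bf 57}, 2680 (1935).
\bibitem{OnDu60} L. Onsager and M. Dupuis, Rend. Sc. Int. Fis. Enrico Fermi {\bf 10}, 294 (1960).
\bibitem{Na66} J.F. Nagle, J. Math. Phys. {\bf 7}, 1484 (1966).
\bibitem{Ko14} J. Kolafa, J. Chem. Phys. {\bf 140}, 204507 (2014).
\bibitem{Be07} B.A. Berg, C. Muguruma, and Y. Okamoto, Phys. Rev. B {\bf 75}, 092202 (2007).
\bibitem{Mu08} C. Muguruma, Y. Okamoto, and B.A. Berg, Phys. Rev. E {\bf 78}, 041113 (2008).
\bibitem{As70} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970); D. Ruelle, Phys. Rev. Lett. {\bf 26}, 303 (1971).
\bibitem{Wa09} D.G. Wagner, J. Combin. Theory B {\bf 99}, 347 (2009).
\bibitem{LRS12} J.L. Lebowitz, D. Ruelle, and E.R. Speer, arXiv:1204.0558.
\bibitem{Re23} G. Regts, Probab. Theory Relat. Fields {\bf 186}, 621 (2023).
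\bibitem{CG24} Z. Chen and Y. Gu, {\it Fast sampling of $b$-matchings and $b$-edge covers}, Proc. SODA (2024). Their mixing results for log-concave site weights include those of the 2-s model.
\bibitem{BBC24} F. Bencs, M. Borb\'enyi, and P. Csikv\'ari, arXiv:2409.18012.
\bibitem{CR26} Z. Chen and S. Ran, arXiv:2608.07613.
\bibitem{LLW26} D.-Z. Li, T.-Y. Lin, and X. Wang, arXiv:2612.42365. Matsumoto's results are quoted from the introduction and Eq.~(4) of this paper. It also discusses the half-turn that relates the two stackings.
\bibitem{Xu25} X.-Z. Xu, T.-Y. Lin, and G.-M. Zhang, arXiv:2511.22477.
\bibitem{Ba92} H. Bass, Int. J. Math. {\bf 3}, 717 (1992).
\bibitem{CI19} P. Csikv\'ari and A. Imolay, arXiv:1905.06678.
\end{thebibliography}
\end{document}
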